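# Log-normal laws for clique factors in random graphs, down to the sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit law of the number of $K_r$-factors in $G(n,p)$ and $G(n,m)$, for every fixed $r\ge2$ and all densities between $(1+\varepsilon)$ times the existence threshold and $1-\varepsilon$. For triangle factors this confirms Gao's guess that $m=n^{5/3}$ is the critical point for concentration. We also prove a conjecture of Morris and Riordan outside the critical window, with the exact constant.

## 1. Introduction

Fix $r\ge2$ and let $n\to\infty$ through multiples of $r$. Let $Z=Z(G)$ be the number of $K_r$-factors of $G$. Here $G$ is $G(n,p)$ or $G(n,m)$ on $V=[n]$. In the second model $p$ means $m/N$, where $N=\binom n2$. Put
$$s=\binom r2,\quad h=\frac{sn}r,\quad D=\binom{n-1}{r-1}p^s,\quad \mu=\frac{nD}r,\quad d=\min\{np,D\},\quad \lambda=Z(K_n)p^h .$$

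### Previous results

* Gao [2] gave a second-moment criterion under which the number of members of a family of $h$-edge graphs is concentrated in $G(n,m)$ and log-normal in $G(n,p)$. It needs $h^3=o(m^2)$, so it cannot apply here unless $p\gg n^{-1/2}$. She verified it for triangle factors with $p$ bounded below, noted that $p\ge n^{-1/16}$ also works, and guessed that $m=n^{5/3}$ is critical.
* For $r\ge3$, Riordan's second-moment argument [11] gives concentration in $G(n,m)$ when $n^{r-2}p^s\to\infty$. With Gao's transfer theorem, this yields log-normality for triangle factors when $p\gg n^{-1/3}$.
* Janson [4] found the limit laws for perfect matchings when $p=\Omega(n^{-1/2})$.
* Factors appear at $D\sim\log n$. For $r\geq 3$ this is due to Johansson, Kahn and Vu [6], Kahn [7], Riordan [12] and Heckel [3].
* Let $\Sigma=Z(K_n)\,(\lfloor\mu\rfloor)_{n/r}\big/\big(\binom nr\big)_{n/r}$, where $(x)_k$ is the falling factorial. For $r\geq 3$ and $(1+\varepsilon)\log n\le D\le n^{o(1)}$, Morris and Riordan [9] proved that $Z=e^{o(n/\log n)}\Sigma$ with high probability. They conjectured that $Z=e^{-\Theta(n/D^2)}\Sigma$.

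I know of no limit law for $Z$ at lower densities than those listed.

### New results

Our hypothesis is that, for a fixed $\varepsilon>0$,
$$D\ge(1+\varepsilon)\log n.\tag{H}$$
The constant is sharp, since $Z=0$ with high probability when $D\le(1-\varepsilon)\log n$. For triangles, (H) covers all $p\ge(1+\varepsilon)(2\log n)^{1/3}n^{-2/3}$.

Let $K$ be the number of copies of $K_r$ in $G$, and $D_v$ the number containing $v$. Set
$$\delta_v=\frac{D_v}D-1,\qquad Q=\frac12\sum_v\delta_v^2,\qquad \Psi=\frac KD-Q,\qquad \sigma^2=\frac{\operatorname{Var}_{G(n,p)}K}{D^2}.$$
With $\theta=\sqrt{(1-p)/p}$, set
$$\sigma_j^2=\frac{n^2}{r^2}\binom rj^2\binom nj^{-1}\theta^{j(j-1)},\qquad \tau^2=\frac{(r-1)^2\theta^4}{2n}+\sum_{j=3}^r\sigma_j^2 .$$

**Theorem 1.** Assume (H). In each model there are deterministic numbers $a_n$ such that
$$\log Z=a_n+\Psi-\mathbb E\Psi+O_{\mathbb P}\big(n^{1/2}d^{-3/2}\big),\qquad a_n=\log\lambda-\tfrac12\sigma^2+O(n/d^2).$$

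**Theorem 2.** Assume (H) and $p\le1-\varepsilon$. Then
$$\frac{\log Z-a_n}{\sigma}\Rightarrow\mathcal N(0,1)\ \text{ in }G(n,p),\qquad \frac{\log Z-a_n}{\tau}\Rightarrow\mathcal N(0,1)\ \text{ in }G(n,m).$$

For triangle factors,
$$\sigma^2\sim\frac{2(1-p)}p+\frac2{3np^3},\qquad \tau^2\sim\frac{2(1-p)^2(1+2p)}{3np^3}.$$
Thus Gao's variance $2(1-p)/p$ is correct exactly when $p\gg n^{-1/2}$.

**Corollary 3.** Assume (H) and $p\le1-\varepsilon$.

(a) If $d\gg n^{1/3}$, then $\sigma^{-1}\log(e^{\sigma^2/2}Z/\lambda)\Rightarrow\mathcal N(0,1)$ in $G(n,p)$.

(b) For $r\ge3$, $Z/\mathbb EZ\to1$ in probability in $G(n,m)$ if and only if $n^{r-2}p^s\to\infty$.

(c) If $r=3$ and $m\sim cn^{5/3}$ with $c>0$ fixed, then $\log(Z/\mathbb EZ)\Rightarrow\mathcal N\big(-\frac1{24c^3},\frac1{12c^3}\big)$ in $G(n,m)$.

**Theorem 4.** Assume (H) and $D=n^{o(1)}$. In both models, with high probability,
$$Z=\Sigma\cdot\exp\big(-(\tfrac14+o(1))\,n/D^2\big).$$

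The window $D=(1+o(1))\log n$ is not treated here.

### Method

We do not estimate $\mathbb EZ^2$. We compute the effect of one edge on $\log Z$ by a vertex-removal recursion, in the spirit of the cavity method, and apply a Poincaré inequality to $\log Z-\Psi$.

The recursion needs an a priori bound, proved in Section 3. That section adapts the edge-deletion and vertex-exchange arguments of [6] and the entropy and thinning arguments of [7]. The signed subgraph counts of Section 7 are Janson's [4]. Yan [14] recently used a Poincaré comparison with the clique count for a different statistic, the size of a largest clique packing.

## 2. Preliminaries

Throughout, $D\ge\log n$, so $\log n\le d\le n$. Before Section 7, all estimates are uniform in $p$, up to and including $p=1$.

A *$j$-clique* is a $j$-set spanning a complete graph, and a *clique* is an $r$-clique. Let $I_S$ indicate that $S$ is a clique. Let $D_{uv}$ count the cliques containing two distinct vertices $u,v$. Write $Z(W)=Z(G[W])$, $\delta_S=\sum_{v\in S}\delta_v$ and $T+x=T\cup\{x\}$. If $Z>0$, then $q_S$ and $q_e$ denote the proportions of factors using the clique $S$ and the edge $e$.

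We use two transfers between the models when $p=m/N$.

**(T1)** The probability of an event in $G(n,m)$ is at most $N+1$ times its probability in $G(n,p)$.

**(T2)** The expectation of a nonnegative monotone function in $G(n,m)$ is at most a constant times its expectation in $G(n,p)$. This remains true conditional on a bounded set of edges being present. Indeed, in $G(n,p)$ both $e(G)\ge m$ and $e(G)\le m$ have conditional probability bounded below.

We also use Janson's inequality [5, Theorem 2.14]. Let $X$ count the members of a set family that are contained in a binomial random set. Let $\bar\Delta$ be the expected number of ordered intersecting pairs of such members, equal pairs included. For $0<a<1$,
$$\mathbb P(X\le a\mathbb EX)\le\exp\big(-(1-a+a\log a)(\mathbb EX)^2/\bar\Delta\big).$$

### Moment estimates

Write $Y=O_*(a)$ if, for all fixed $t$ and $\ell$,
$$\mathbb E\big[|Y|^t\mid E_0\subseteq G\big]=O(a^t),$$
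uniformly over edge sets $E_0$ of size at most $\ell$ and over any indices on $Y$. By Hölder's inequality, such bounds multiply. Expanding the $t$-th power and conditioning on the cliques that appear gives, for any fixed family of $r$-sets,
$$\sum_S I_S=O_*(b),\ \ Y_S=O_*(a)\quad\Longrightarrow\quad\sum_SI_SY_S=O_*(ab).\tag{1}$$

Let $D^{(j)}=\binom{n-1}{j-1}p^{\binom j2}$. Since $\log(n^{j-1}p^{\binom j2})$ is concave in $j$, we have $D^{(j)}=\Omega(d)$ for $2\le j\le r$. Since $p=\Omega(n^{-2/r})$, we have $D^{(j)}=\Omega(n^{1/3})$ for $2\le j<r$.

Condition on the presence of some edges inside a bounded vertex set $A$. In either model, the expected number of cliques meeting $A$ in exactly $j\ge2$ vertices is
$$O(D/D^{(j)})=O(D/d),\quad\text{and it is }O(Dn^{-1/3})\text{ if }j<r.\tag{2}$$
The conditional expectations of $D_v$ and $K$ are $O(D)$ and $O(\mu)$.

**Lemma 5.** The following hold in both models.

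(a) $D_{uv}=O_*(D/d)$, $\ \delta_v=O_*(d^{-1/2})$ and $K/\mu-1=O_*((nd)^{-1/2})$.

(b) Let $B$ be a bounded vertex set and $x,y\in B$. For $(r-1)$-sets $T\subseteq V\setminus B$, let $c_T=O_*(a)$ be functions of $G-B$. Then
$$\sum_Tc_T(I_{T+y}-I_{T+x})=O_*(aDd^{-1/2}).$$

*Proof.* Take $t$ even and condition on $E_0\subseteq G$. The bound on $D_{uv}$ follows by applying (2) $t$ times.

For the rest of (a), work in $G(n,p)$ and expand the $t$-th power of $\sum(I_S-p^s)$. The term indexed by $S_1,\dots,S_t$ has expectation at most $2^t\,\mathbb P(\text{all }S_i\text{ are cliques})$ in absolute value. Join two indices if their sets share at least two vertices. Join $i$ to an extra index $0$ if $|S_i\cap V(E_0)|\ge2$. The expectation vanishes if some $i\ge1$ is isolated.

Otherwise, sum over the sets one component at a time, starting with the component of $0$. At most $t/2$ sets start a new component, and by (2) every other set contributes a factor $O(D/d)$. This gives $O((D^2/d)^{t/2})$ for $D_v$ and $O((\mu D/d)^{t/2})$ for $K$. For $G(n,m)$, apply (T2) to the positive and negative parts.

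For (b), expand in the same way, in either model. Suppose $T_i$ is disjoint from $V(E_0)$ and from all other $T_j$. Interchange the states of $xu$ and $yu$ for every $u\in T_i$. This preserves the conditional law, negates the $i$-th factor and fixes the others, so the term vanishes.

By Hölder's inequality, any remaining term is at most
$$O(a^t)\sum_{x_1,\dots,x_t\in\{x,y\}}\mathbb P(\text{all }T_i+x_i\text{ are cliques}).$$
Join indices when their sets $T_i$ intersect, and join $i$ to $0$ when $T_i$ meets $V(E_0)$. Summing as before, with $x,y\in A$, gives $O(a^t(D^2/d)^{t/2})$. ∎

### Regularity and minimum degree

Given a constant $C\geq1$, put $\Delta=C+Dn^{-1/8}$, so $\Delta=O(D/\log n)$. Call $G$ *regular* if:

* **(R1)** $|K/\mu-1|\le n^{-1/3}$;
* **(R2)** $D_{uv}\le\Delta$ for all $u\neq v$;
* **(R3)** for every $y$, each set $A$ with $1\le|A|\le r-1$ lies in at most $2\Delta p^{|A|+1-r}$ of the $(r-1)$-cliques of $G-y$.

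**Lemma 6.** For every $k$ there is $C$ such that $G$ is regular with probability $1-O(n^{-k})$.

*Proof.* By (T1) we may work in $G(n,p)$. Lemma 5 and Markov's inequality give (R1), and also (R2) when $D>n^{1/6}$.

Let $D\le n^{1/6}$. If $D_{uv}>\binom{tr}r$, there are $t$ cliques through $u,v$, each having a vertex outside $\{u,v\}$ and the earlier cliques. By (2) this has probability $O(n^{-t/6})$. Taking $t$ large gives (R2).

Suppose (R3) fails for $y$ and $A$, which is a property of $G-y$. Given $G-y$, the set $A$ lies in $N(y)$ with probability at least $n^{-r}$. The number of cliques containing $A+y$ then has conditional mean above $2\Delta$, so it exceeds $\Delta$ with probability at least $n^{-r}$. Hence
$$\mathbb P(\text{(R3) fails})\le n^{2r+1}\,\mathbb P(\text{(R2) fails}).\qquad∎$$

**Lemma 7.** We have $\mathbb P(D_v\le D/2)\le e^{-\Omega(d)}$. Moreover, there is $\alpha=\alpha(\varepsilon)>0$ such that, if $D\ge(1+\varepsilon/2)\log n$, then
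$$nD\,\mathbb P(D_v\le2\alpha D)=O(d^{-k})\quad\text{for every fixed }k.$$

*Proof.* Use Janson's inequality and (T2). By (2), $\bar\Delta=O(D^2/d)$. This gives the first claim, and also the second when $D\ge\log^2n$. For smaller $D$, (2) gives $\bar\Delta\sim D$. If $\alpha$ is small, then $\mathbb P(D_v\le2\alpha D)\le n^{-1-\Omega(1)}$. ∎

## 3. An a priori bound

For $|S|\in\{0,r,2r,3r\}$ put
$$z(S)=D^{|S|/r}Z(V\setminus S),\qquad M=\max_Sz(S).$$

**Proposition 8.** Let $D\ge(1+\varepsilon/2)\log n$. For all $\alpha,k>0$ there is $C$ such that, in both models, with probability $1-O(n^{-k})$,
$$\min_vD_v\ge\alpha D\quad\Longrightarrow\quad Z>0\ \text{ and }\ M\le CZ.$$

Let $\Lambda=\frac nr\log(De^{1-r})$. By Stirling's formula, $\log\lambda=\Lambda+O(\log n)$. Call a graph $H$ *$j$-rich* if
$$\log Z(H)\ge\Lambda-jn/\sqrt{\log n}.$$
A vertex set $W$ is $j$-rich if $G[W]$ is. The next four lemmas assume only $D\geq\log n$.

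**Lemma 9.** Let $G$ be regular, and let $H\subseteq G$ be $3$-rich with $n'=n-O(1)$ vertices. Then, uniformly,
$$\sum_{S\text{ clique of }G}|q_S(H)-1/D|=o(n).$$

*Proof.* We use the random-order entropy method [8, 10]. Let $\mathcal A$ be the set of cliques with $q_S(H)>1/D$. Fix $t\in(0,1)$. Give weight $\omega_S=1+t$ to members of $\mathcal A$ and weight $1$ to the other cliques.

Let $F$ be a uniformly random factor of $H$. Give the vertices independent uniform labels in $[0,1]$ and scan them in decreasing order. At each vertex $v$ not yet covered, reveal its clique $F(v)$. Let $A_v$ be the total weight of the cliques of $H$ at $v$ that are entirely uncovered just before this. The chain rule and Gibbs' inequality give
$$\log Z(H)\le\mathbb E\sum_v\mathbf 1[v\text{ is first in }F(v)]\log\frac{A_v}{\omega_{F(v)}} .$$

Given $F$ and the label $u$ of $v$, the vertex $v$ is first with probability $u^{r-1}$. Given also this event, a clique at $v$ meeting $r$ different members of $F$ is uncovered with probability $u^{r(r-1)}$. At most $h\Delta=o(nD)$ cliques meet some member of $F$ in two or more vertices. By (R1) and Jensen's inequality,
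$$\log Z(H)\le n'\int_0^1u^{r-1}\log\Big(Du^{r(r-1)}\big(1+t|\mathcal A|/\mu\big)+o(D)\Big)\,du-\log(1+t)\sum_{S\in\mathcal A}q_S .$$
The first term equals $\Lambda+\frac nr\log(1+t|\mathcal A|/\mu)+o(n)$. Therefore
$$\log Z(H)\le\Lambda-t\sum_{S\in\mathcal A}(q_S-1/D)+t^2n+o(n).$$
Since $H$ is $3$-rich and $t$ is arbitrary, $\sum(q_S-1/D)_+=o(n)$. Finally, $\sum(q_S-1/D)=n'/r-K/D=o(n)$. ∎

**Lemma 10.** For all $\rho,k>0$ there is $c>0$ such that the following holds in $G(n,p)$ with probability $1-O(n^{-k})$. Let $W$ be any $2$-rich set with $|V\setminus W|\le3r$. Then for all but at most $\rho n$ vertices $y\in W$, at most $\rho Dp^{1-r}$ of the $(r-1)$-cliques $T\subseteq W-y$ satisfy
$$Z(W\setminus(T+y))<cZ(W)/D.\tag{3}$$

*Proof.* Fix the regularity constant using Lemma 6. Let $\ell$ be a large constant, put $c=2^{-r\ell}$, and fix $W$. Choose distinct $y_1,\dots,y_\ell\in W$ uniformly at random, and call their set $Y$. *Thinning* at a vertex means deleting each edge there independently with probability $1/2$. Obtain $G'$ from $G$ by thinning independently at each $y_i$.

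Let $a=\lceil\rho Dp^{1-r}/2\rceil$. Let $\mathcal T_i$ consist of the $a$ many $(r-1)$-cliques $T\subseteq W\setminus Y$ with the smallest values of $Z(G'[W\setminus(T+y_i)])$, ties being broken by a fixed rule. Let $\mathcal E$ be the event that:

* $G[W\setminus Y]$ has at least $a$ such cliques, and they obey the bounds in (R3);
* for every $i$, fewer than $2^{-r-1}\rho D$ members of $\mathcal T_i$ lie in $N_G(y_i)$.

*The event $\mathcal E$ is unlikely.* Condition on the $y_i$ and on $G'$. This determines the first condition and the families $\mathcal T_i$. The pairs between $Y$ and $W\setminus Y$ are edges of $G$ independently, each with probability at least $p/2$. By monotonicity we may take this probability to be exactly $p/2$.

The count $X$ at $y_i$ then has mean at least $2^{-r}\rho D$, and (R3) gives $\bar\Delta\le2^r\Delta\,\mathbb EX$. Janson's inequality and independence over $i$ give $\mathbb P(\mathcal E)\le n^{-\eta\ell}$, where $\eta>0$ does not depend on $\ell$.

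*Failure of the lemma makes $\mathcal E$ likely.* Fix a regular $G$ in which $W$ is $2$-rich and has more than $\rho n$ exceptional vertices. With probability at least $\rho^\ell-o(1)$, every $y_i$ is exceptional. By (R3), only $o(Dp^{1-r})$ of the $(r-1)$-cliques in $W-y_i$ meet $Y$. Thinning cannot increase factor counts, so in this case every $T\in\mathcal T_i$ satisfies
$$Z(G'[W\setminus S])<cZ(W)/D,\qquad S=T+y_i.\tag{4}$$

We claim that the expected number of cliques $S\ni y_i$ of $G[W]$ satisfying the inequality in (4) is $o(D)$. By Lemma 9, all but $o(nD)$ cliques $S$ have $Z(W\setminus S)\ge Z(W)/(2D)$. Fix such an $S$ and condition on $y_i\in S$. Starting from $G[W\setminus S]$, reveal the other $y_j$ and thin at them one at a time.

While the current graph $H$ is $3$-rich, Lemma 9 and (R2) show that all but $o(n)$ vertices $y$ satisfy $\max_{e\ni y}q_e(H)=o(1)$. When we thin at such a vertex, the proportion of surviving factors has mean $2^{1-r}$ and variance at most $\sum_{e\ni y}q_e(H)^2=o(1)$. So with probability $1-o(1)$, every step keeps a proportion at least $2^{-r}$, the graphs stay $3$-rich, and (4) fails. Since $\mathbb P(y_i\in S)=O(1/n)$, the claim follows.

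By Markov's inequality, $\mathbb P(\mathcal E\mid G)\ge\rho^\ell/2$. Hence such graphs $G$ have total probability at most $2\rho^{-\ell}n^{-\eta\ell}$. Choose $\ell>(k+3r)/\eta$ and sum over $W$. ∎

**Lemma 11.** For $2\le j\le r$ and $\beta,k>0$ there is $C$ such that the following holds in $G(n,p)$ with probability $1-O(n^{-k})$. Let $|B|\le4r$, $x\in B$ and $t\in\mathbb R$ be arbitrary. Let $\mathcal T$ be the family of $(j-1)$-cliques $T\subseteq V\setminus B$ with $Z(V\setminus(B\cup T))<t$. Then at most
$$A=\beta D^{(j)}+Cp^{j-1}|\mathcal T|$$
members of $\mathcal T$ lie in $N(x)$.

*Proof.* Lemma 6 uses no divisibility assumption, so it applies with $j$ in place of $r$. Thus, outside an event of probability $O(n^{-k})$, every pair of vertices lies in $O(D^{(j)}/\log n)$ of the $j$-cliques.

Suppose this bound holds and more than $A$ members of $\mathcal T$ lie in $N(x)$. Greedy selection then gives at least $(A/2)^\ell$ sequences of $\ell=\lfloor\eta\log n\rfloor$ disjoint members lying in $N(x)$, where $\eta>0$ does not depend on $C$.

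Given $G-B$, the expected number of such sequences is at most $(A/C)^\ell$. So they exist with probability at most $(2/C)^\ell$. As $t$ varies, at most $n^r$ families occur, all determined by $G-B$. Take a union bound, with $C$ large. ∎

**Lemma 12.** For all $\alpha,k>0$ there is $C$ such that, in both models, with probability $1-O(n^{-k})$: if $G$ is $1$-rich and $\min_vD_v\ge\alpha D$, then $M\le CZ$.

*Proof.* By (T1), work in $G(n,p)$. Assume that $G$ is regular and satisfies the conclusions of Lemmas 10 and 11. Write $\beta_j,C_j$ for the constants in Lemma 11. We take $\beta_r=\alpha/8$ and then choose $\beta_{r-1},\dots,\beta_2,\rho$ successively small enough.

*Exchanging one vertex.* Let $W$ be as in Lemma 10, let $y\in W$ be non-exceptional, and let $x\notin W$. Apply Lemma 11 with $j=r$ and $B=(V\setminus W)+y$. At most $(\beta_r+C_r\rho)D\le\alpha D/4$ cliques $T+x$ satisfy (3). Only $O(\Delta)$ cliques at $x$ meet $B-x$. Hence
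$$Z(W-y+x)=\sum_{T\subseteq W-y}I_{T+x}\,Z(W\setminus(T+y))\ge c_1Z(W),\qquad c_1=\alpha c/2.\tag{5}$$

*Restoring $r$ vertices.* Suppose $S\ne\emptyset$ and $z(S)\ge Z$. Write $S$ as a disjoint union $S_0\cup\{x,x_1,\dots,x_{r-1}\}$, and put $t=c_1^{r-1}Z(V\setminus S)$. Call an $(r-1)$-set $T\subseteq V\setminus(S_0+x)$ *light* if $Z(V\setminus(S_0\cup T\cup\{x\}))<t$.

For $1\le j\le r-1$, let $\nu_jn^{r-1}p^{\binom j2}$ be the number of ordered light sets $(y_1,\dots,y_{r-1})$ whose last $j$ entries form a $j$-clique.

Apply (5) successively to $x_1,\dots,x_{r-1}$, starting from $V\setminus S$. Every set obtained has at least $n^{-O(1)}Z$ factors, so it is $2$-rich. This shows that $\nu_1\le r\rho$.

For $2\le j\le r-1$, apply Lemma 11 at the vertex $y_{r-j}$, with $B=S_0\cup\{x,y_1,\dots,y_{r-j}\}$. Summing over $y_1,\dots,y_{r-j}$ gives
$$\nu_j\le\beta_j+C_j\nu_{j-1}.$$
A last application, at $x$ with $j=r$, shows that at most $(\beta_r+2C_r\nu_{r-1})D\le\alpha D/4$ cliques $T+x$ have $T$ light. Hence $Z(V\setminus S_0)\ge\alpha Dt/2$.

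We have shown that either $z(S)<Z$ or $z(S)=O(z(S_0))$. Induction on $|S|$ finishes the proof. ∎

### The deletion process

Delete the edges of $K_n$ in uniformly random order, and let $G_i$ be the graph with $i$ edges. Write $D[i]$ and $d[i]$ for the values of $D$ and $d$ at $p=i/N$. For $i\geq m$ we have $d[i]\ge(i/m)\,d[m]$.

If $Z(G_i)>0$, let $\xi_i=q_e(G_i)$, where $e$ is the next edge deleted. Then
$$Z(G_{i-1})=(1-\xi_i)Z(G_i),\qquad\mathbb E[\xi_i\mid G_N,\dots,G_i]=h/i .$$

*Proof of Proposition 8.* It suffices to treat $G(n,m)$ with $D\ge\log n$. Indeed, $G(n,p)$ has $(1\pm n^{-1/3})pN$ edges with probability $1-n^{-\omega(1)}$.

Suppose $\min_vD_v(G_m)\ge\alpha D$. For $D[i]\ge C_1\log n$, with $C_1$ large, use Lemma 7. For the other $i\ge m$, use $G_i\supseteq G_m$. Outside an event of probability $O(n^{-k})$, this gives $\min_vD_v(G_i)\ge\alpha'D[i]$ for all $i\ge m$, with $\alpha'>0$ constant.

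By Lemmas 6 and 12, outside another such event, every $G_i$ with $i\geq m$ that is $1$-rich at its own density satisfies
$$\max_eq_e(G_i)\le b_i:=C_2\big(1/D[i]+n^{-1/8}\big).\tag{6}$$

Put $\xi_i'=\xi_i$ if $Z(G_i)>0$ and (6) holds, and $\xi'_i=0$ otherwise. The conditional mean of $(1-\xi_i')^{-1}$ is at most $\exp((1+2b_i)h/i)$. Also $\sum_{i>m}b_ih/i=O(n/\log n)$. By Markov's inequality, with probability $1-n^{-\omega(1)}$,
$$\prod_{i>j}(1-\xi_i')\ge(j/N)^h\exp\Big(-\frac n{2\sqrt{\log n}}\Big)\quad\text{for all }j\ge m.$$
Downward induction on $j$ now shows that every $G_j$ with $j\ge m$ is $1$-rich. Apply Lemma 12 to $G_m$. ∎

## 4. The marginals to second order

Write $Y=M\,O_*(a)$ for $Y/M=O_*(a)$, with $0/0=0$.

**Proposition 13.** In both models, for every $r$-set $S$,
$$z(S)=Z\,(1-\delta_S)+M\,O_*(1/d).$$

*Proof.* Let $M_B=\max_{S\supseteq B}z(S)$. This is a function of $G-B$, and it decreases as $B$ grows. For $|S|\le2r$ and $y\notin S$, considering the clique that covers $y$ gives
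$$z(S)=\frac1D\sum_{T\subseteq V\setminus(S+y)}I_{T+y}\,z(S\cup T\cup\{y\}).\tag{7}$$
In particular, if $S=B-y$ and $S'=B-x$ with $x,y\in B$, then
$$z(S)-z(S')=\frac1D\sum_{T\subseteq V\setminus B}z(B\cup T)\,(I_{T+y}-I_{T+x}).\tag{8}$$

*First order.* Lemma 5(b), with $c_T=z(B\cup T)/M_B\le1$, shows that (8) is $M_B\,O_*(d^{-1/2})$. Any two sets of equal size are joined by a bounded chain of single exchanges that keep their intersection. Hence
$$z(S)-z(S')=M_{S\cap S'}\,O_*(d^{-1/2})\qquad\text{whenever }|S|=|S'|\in\{r,2r\}.\tag{9}$$

For $|S|\le r$, use (9) and (1) to replace all the values of $z$ on the right of (7) by one fixed value. The sum of the indicators is $D(1+O_*(d^{-1/2}))$. Doing this first for $S=\emptyset$ and then for $|S|=r$ gives
$$z(S)=Z+M\,O_*(d^{-1/2})\qquad\text{for }|S|\in\{r,2r\}.\tag{10}$$

*Second order.* Take $|S|=r$ in (8), and fix one set $T_0$. The coefficients
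$$c_T=\frac{z(B\cup T)-z(B\cup T_0)}{M_B}$$
are functions of $G-B$, and by (9) they are $O_*(d^{-1/2})$. Lemma 5 and (10) give
$$\begin{aligned}z(S)-z(S')&=z(B\cup T_0)\big(\delta_y-\delta_x+O_*(1/d)\big)+M\,O_*(1/d)\\&=Z(\delta_y-\delta_x)+M\,O_*(1/d).\end{aligned}$$
Chaining exchanges again, we get for all $r$-sets $S,S'$
$$z(S)+Z\delta_S=z(S')+Z\delta_{S'}+M\,O_*(1/d).$$

Multiply by $I_{S'}/\mu$ and sum over $S'$, using (1). We have $K/\mu=1+O_*(1/d)$, and
$$\sum_{S'}I_{S'}z(S')=\mu Z,\qquad\sum_{S'}I_{S'}\delta_{S'}=r(K-\mu)+D\sum_v\delta_v^2=O_*(\mu/d).$$
The result follows. ∎

## 5. Concentration of $\log Z-\Psi$

For $e\in G$ put $\nabla_ef=f(G)-f(G-e)$. In both models,
$$\operatorname{Var}f\le2\,\mathbb E\sum_{e\in G}(\nabla_ef)^2.\tag{11}$$
In $G(n,p)$ this follows from the Efron–Stein inequality.

In $G(n,m)$, consider the chain that exchanges a random edge $e$ with a random non-edge $e'$. Its spectral gap is $N/(m(N-m))$ by [1]. Therefore $\operatorname{Var}f\le\frac m2\mathbb E(f(G)-f(G-e+e'))^2$. Comparing both values with $f(G-e)$ gives (11).

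The following general criterion takes the place of the overlap conditions in [2].

**Lemma 14.** Let $R$ be a real function of graphs, with median $c$. Let $\mathcal D$ be an increasing property, and let $\mathcal G\subseteq\mathcal D$. Put
$$b=\mathbb P(\mathcal D^c)+N\,\mathbb P(\mathcal D\setminus\mathcal G)+\mathbb E\big[\mathbf 1_{\mathcal G}\,\#\{e\in G:G-e\notin\mathcal D\}\big].$$
Then, for $t>0$,
$$\mathbb P(|R-c|\ge t)\le\frac4{t^2}\,\mathbb E\Big[\mathbf 1_{\mathcal G}\sum_{e\in G}(\nabla_eR)^2\Big]+16b .$$

*Proof.* Let $f$ be $\mathbf 1_{\mathcal D}$ times the truncation of $R-c$ to $[-t,t]$. Zero is a median of $f$, so $\mathbb Ef^2\le2\operatorname{Var}f$.

If $G\notin\mathcal D$, then $\nabla_ef=0$. If $G$ and $G-e$ both lie in $\mathcal D$, then $|\nabla_ef|\le|\nabla_eR|$. Always $|\nabla_ef|\le2t$. Now combine (11) with $\mathbb P(|R-c|\ge t)\le\mathbb P(\mathcal D^c)+\mathbb Ef^2/t^2$. ∎

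Take $\alpha$ from Lemma 7 and put
$$\mathcal D=\{\min_vD_v\ge\alpha D\},\qquad\mathcal G=\mathcal D\cap\{G\text{ regular},\ Z>0,\ M\le CZ\}.$$
By Lemma 6 and Proposition 8, we can choose the constants so that $\mathbb P(\mathcal D\setminus\mathcal G)=O(n^{-30})$.

Suppose $G\in\mathcal G$ and $G-e\notin\mathcal D$. Then $e$ lies in a clique through a vertex $v$ with $D_v\le\alpha D+\Delta\le2\alpha D$. Each such vertex accounts for $O(D)$ edges. So Lemma 7 gives $b=O(d^{-10})$.

Let $R=\log\max(Z,1)-\Psi$, and let $\kappa_e=O_*(D/d)$ be the number of cliques containing $e$. Expanding the squares in $Q$ gives
$$\nabla_eK=\kappa_e,\qquad\nabla_eQ=\frac1D\sum_{S\supseteq e}I_S\delta_S+O(\kappa_e^2/D^2).\tag{12}$$
On $\mathcal G$, each clique $S$ has $q_S=z(S)/(DZ)\le C/D$. Hence $q_e\le C\kappa_e/D=o(1)$ and
$$\nabla_e\log Z=-\log(1-q_e)=q_e+O(\kappa_e^2/D^2).$$
By Proposition 13, on $\mathcal G$ every clique also satisfies
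$$q_S=\frac1D\big(1-\delta_S+O_*(1/d)\big).\tag{13}$$

The main terms of $\nabla_e\log Z$ and $\nabla_e\Psi$ therefore cancel, leaving
$$\mathbf 1_{\mathcal G}\nabla_eR=\frac1D\sum_{S\supseteq e}I_S\,O_*(1/d).$$
Square this and condition on the two cliques that appear. Since $\mathbb E\sum_e\kappa_e^2=O(\mu D/d)$, the expected sum of the squares is $O(n/d^3)$. Lemma 14 yields
$$\mathbb P(|R-c|\ge t)=O\Big(\frac n{d^3t^2}+d^{-10}\Big).\tag{14}$$
This proves the expansion in Theorem 1, with $a_n=c+\mathbb E\Psi$.

The same calculation with (11) and (12) gives
$$\operatorname{Var}Q=O(n/d^2).\tag{15}$$

## 6. The centring

Return to the deletion process, and let $\mathcal G[i]$ be $\mathcal G$ at density $i/N$. Put $\tilde\xi_i=\xi_i$ if $G_i\in\mathcal G[i]$, and $\tilde\xi_i=h/i$ otherwise. Then $\tilde\xi_i=o(1)$, and its conditional mean is $h/i$. Let
$$Y=\log Z(K_n)+\sum_{i>m}\log(1-\tilde\xi_i).$$
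For $G(n,p)$, take $m$ binomial and independent of the ordering. In the definition of $Y$, replace it by $\lceil pN\rceil$ if it differs from $pN$ by more than $n^{-1/3}pN$.

Split $[m,N]$ into $O(\log n)$ intervals, on each of which $D[i]$ varies by a factor at most $2$. Apply Lemma 7 at their left endpoints and use monotonicity. With probability $1-O(d^{-10})$ we then have $G_i\in\mathcal G[i]$ for all $i\ge m$, and so $Y=\log Z$.

The martingale $\sum(\tilde\xi_i-h/i)$ has variance $O(n\log n)$, so $\|Y\|_2=O(n\log n)$. Also $\Psi=O_*(n)$, and hence $c=O(n\log n)$. Let $U=|Y-\Psi-c|$ and $t_0=nd^6$. By (14),
$$|a_n-\mathbb EY|\le\int_0^{t_0}\mathbb P(U\ge t)\,dt+\frac{\mathbb EU^2}{t_0}=O\big(n^{1/2}d^{-3/2}+nd^{-4}\big).\tag{16}$$

### End of the proof of Theorem 1

Consider one step $i$, writing $p,D,d$ for the parameters at that step. Let $e_{SS'}=\binom{|S\cap S'|}2$. By (13) and (1), on $\mathcal G$,
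$$\sum_eq_e^3=O_*(n/d^2),\qquad\sum_eq_e^2=\frac1{D^2}\sum_{S,S'}e_{SS'}I_SI_{S'}(1-2\delta_S)+O_*(n/d^2).$$
The main term is $O_*(n/d)$, so the complement of $\mathcal G$ changes its mean by $O(n/d^6)$.

By (2), $\mathbb E[\delta_v\mid I_S=I_{S'}=1]=O(1/d)$. Also $\mathbb EI_SI_{S'}=p^{2s-e_{SS'}}(1+O(1/i))$. Hence
$$-i\,\mathbb E\log(1-\tilde\xi_i)=h+\tfrac12w(p)+O(n/d^2),\tag{17}$$
where
$$w(p)=\binom{n-1}{r-1}^{-2}\sum_{S,S'}e_{SS'}\,p^{-e_{SS'}}=O(n/d).$$

Since $\sigma^2=\binom{n-1}{r-1}^{-2}\sum_{S,S'}(p^{-e_{SS'}}-1)$, we have $w(p)=-p\,\partial_p\sigma^2$. Moreover $\sigma^2$ vanishes at $p=1$.

Divide (17) by $i$, sum over $i>m$, and compare the monotone sums with integrals. Using $d[i]\ge(i/m)d[m]$, we get
$$\mathbb EY=\log\lambda-\tfrac12\sigma^2+O(n/d^2)$$
in $G(n,m)$. Averaging over a binomial $m$ adds an error
$$O\Big(\frac h{pN}+\frac{n}{d\sqrt{pN}}\Big)=O(n/d^2).$$
Together with (16), this proves Theorem 1. ∎

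### Proof of Theorem 4

By (17), the steps with $D[i]>n^{1/10}$ contribute $O(n^{9/10})$ to $\mathbb EY$ beyond their terms $-h/i$.

Consider a step with $D=D[i]\le n^{1/10}$, so that $d=D$. By (2), the expected number of pairs of distinct cliques sharing an edge is $O(\mu Dn^{-1/3})$. Hence on $\mathcal G$, for $j=2,3,4$, the sums $\sum_eq_e^j$ and $s\sum_Sq_S^j$ differ by $O(n^{2/3})$ in mean. Here $S$ runs over cliques.

Using $\sum q_S=n/r$ and (13), on $\mathcal G$ we have
$$\sum q_S^2=\frac{2n}{rD}-\frac K{D^2}+\sum\Big(q_S-\frac1D\Big)^2=\frac{2n}{rD}-\frac K{D^2}+\frac1{D^2}\sum\delta_S^2+O_*(nD^{-5/2}),$$
$$\sum q_S^3=\frac n{rD^2}+O_*(nD^{-5/2}),\qquad\sum q_S^4=O(nD^{-3}).$$

Condition on $S$ being a clique. For $u\in S$, let $D_u'$ count the cliques that meet $S$ exactly in $u$. Then $D_u-D_u'=O_*(1)$, and for $u,v\in S$,
$$\mathbb ED'_u=D+o(1),\qquad\mathbb ED_u'D_v'=D^2+D\,\mathbf 1_{u=v}+o(1).$$
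Indeed, pairs of distinct cliques that intersect outside $S$ contribute $O(D^2n^{-1/3}+Dp^{r-1})=o(1)$. It follows that $\mathbb E[\delta_S^2\mid I_S=1]=(r+o(1))/D$. Since $\mathbb EK=\mu(1+O(1/i))$, we obtain, uniformly in $i$,
$$-i\,\mathbb E\log(1-\tilde\xi_i)=h+s\Big[\frac n{2rD[i]}+\Big(\frac12+\frac1{3r}+o(1)\Big)\frac n{D[i]^2}\Big].$$

Now let $D=D[m]$ again. We have $\sum_{i>m}(s/i)D[i]^{-j}=D^{-j}/j+O(1/n)$ for $j=1,2$. With (16), this gives
$$a_n=\log\lambda-\frac n{2rD}-\Big(\frac14+\frac1{6r}+o(1)\Big)\frac n{D^2}.$$
Averaging over a binomial $m$ changes the right side by $O(n^{2/3})$, which is negligible.

On the other hand,
$$\log\Sigma=\log\lambda+\sum_{i<n/r}\log\Big(1-\frac i\mu\Big)+O(1)=\log\lambda-\frac n{2rD}-\frac{(1+o(1))\,n}{6rD^2}.$$
By Theorem 1, Lemma 5 and (15), $\log Z-a_n=O_{\mathbb P}(\sqrt n)$. Theorem 4 follows. ∎

## 7. The limit laws

Assume now that $p\le1-\varepsilon$. Put $\chi_e=(\mathbf 1_{e\in G}-p)/\sqrt{p(1-p)}$. For a nonempty graph $J$ without isolated vertices, let $N_J(n)$ be its number of copies in $K_n$, and let
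$$X_J=N_J(n)^{-1/2}\sum_{J'\subseteq K_n,\ J'\cong J}\ \prod_{e\in J'}\chi_e .$$
Since $I_S=p^s\prod_{e\subseteq S}(1+\theta\chi_e)$,
$$\frac KD=\frac nr+\sum_{J}c_JX_J,\qquad c_J=\frac nr\,\theta^{e(J)}\frac{N_J(r)}{\sqrt{N_J(n)}},\tag{18}$$
where the sum is over isomorphism types. Thus $\sigma^2=\sum c_J^2$ and $c_{K_j}=\sigma_j$.

### Theorem 2 in $G(n,p)$

We have $\sigma^2\ge\max(\sigma_2^2,\sigma_r^2)=\Omega(n/d)$. By (15) and Theorem 1,
$$\log Z-a_n=(K-\mu)/D+o_{\mathbb P}(\sigma).$$
Ruciński's theorem [13] says that $K$ is asymptotically normal when $np^{(r-1)/2}\to\infty$ and $n^2(1-p)\to\infty$. Both conditions hold. ∎

### Theorem 2 in $G(n,m)$

Here $X_{K_2}=0$. We need the following fixed-size version of Janson's theorem on signed counts, and include a proof.

**Lemma 15.** Consider finitely many non-isomorphic graphs $J$ without isolated vertices, such that $n^{v(J')}p^{e(J')}\to\infty$ for all their nonempty subgraphs $J'$. In $G(n,m)$, each $X_J$ has bounded moments. Those $X_J$ with $J$ connected and $v(J)\ge3$ converge jointly, with all moments, to independent standard normal variables.

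*Proof.* Expand a mixed moment and group the tuples of copies by their overlap pattern. Let $b_v$ and $b_e$ be the multiplicities of the vertices and edges in a pattern. Suppose $u$ vertices and $t$ edges have multiplicity one. Then $u\le2t$.

Condition on the states of the repeated edges. The remaining $N-O(1)$ variables $\chi_e$ are exchangeable, and their $j$-th power sum is $O(N^{j/2})$ for every fixed $j\geq1$. By Newton's identities, their $t$-th elementary symmetric polynomial is $O(N^{t/2})$. So a product of $t$ distinct ones has conditional mean $O(n^{-t})$.

The pattern therefore contributes at most a constant times
$$n^{-t}\prod_vn^{1-b_v/2}\prod_{b_e\ge2}p^{1-b_e/2}=n^{u/2-t}\prod_i\big(n^{v(J_i')}p^{e(J_i')}\big)^{-1/2}.$$
Here $J_i'$ consists of the vertices and edges of the $i$-th copy that lie in at least two earlier copies. This expression is bounded, which proves the first claim.

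If no copy has a component $K_2$, then $u<2t$ unless $t=0$. So only patterns with all multiplicities equal to $2$ survive in the limit. For connected graphs, these patterns consist of vertex-disjoint pairs of equal copies. Each pairing contributes $1+o(1)$, which gives the Gaussian moments. ∎

Since $\tau^2=\Omega(n/d^2)$, the error in Theorem 1 is $o_{\mathbb P}(\tau)$. It remains to treat $\Psi$. By passing to subsequences, it suffices to consider three cases. Let $P$ be the path with two edges.

*Case 1: $r\ge3$ and $p\to0$.* If $J$ is not complete, then $c_J=o(\sigma_{v(J)})$. Also $n/d^2=o(\sigma_3^2+\sigma_r^2)$. By (15), (18) and Lemma 15,
$$\Psi-\mathbb E\Psi=\sum_{j=3}^r\sigma_jX_{K_j}+o(\tau)\quad\text{in }L^2 .$$
As $\tau^2\sim\sum_{j\ge3}\sigma_j^2$, Lemma 15 gives the result.

*Case 2: $r=2$.* Both $K$ and $\sum_e\chi_e^2$ are constant, and $\delta_v=\frac\theta{n-1}\sum_u\chi_{uv}$. Hence
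$$\Psi=\text{const}-(1+o(1))\,\theta^2(2n)^{-1/2}X_P,$$
and Lemma 15 applies.

*Case 3: $r\ge3$ and $p$ is bounded below.* Here $\tau=\Theta(n^{-1/2})$. The variable $Q$ is $n/2$ times the average, over triples $(v,S,S')$ with $v\in S\cap S'$, of
$$\Big(\prod_{e\subseteq S}(1+\theta\chi_e)-1\Big)\Big(\prod_{e\subseteq S'}(1+\theta\chi_e)-1\Big).$$
In the multilinear expansion of $Q$, the coefficient of $X_J$ is $O(n^{1-v(J)/2})$. The triples with $S\cap S'\ne\{v\}$ contribute only $O(n^{-v(J)/2})$ to it. When $S\cap S'=\{v\}$, the only terms on three vertices are the $(r-1)^2$ paths centred at $v$. Thus
$$Q=\text{const}+(r-1)^2\theta^2(2n)^{-1/2}X_P+O(1/n)\quad\text{in }L^2 .$$
Since $c_P\sim(r-1)(r-2)\theta^2(2n)^{-1/2}$,
$$\Psi-\mathbb E\Psi=-(r-1)\theta^2(2n)^{-1/2}X_P+\sigma_3X_{K_3}+o(\tau)\quad\text{in }L^2 .$$
Lemma 15 completes the proof. ∎

### Proof of Corollary 3

If $d\gg n^{1/3}$, then $n/d^2=o(\sigma)$. So (a) follows from Theorems 1 and 2.

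In $G(n,m)$,
$$\log\mathbb EZ=\log Z(K_n)+\log\frac{(m)_h}{(N)_h}=\log\lambda-\tfrac12\sigma_2^2+O(n/d^2).$$
Therefore
$$a_n-\log\mathbb EZ=-\tfrac12\sum_{J\ne K_2}c_J^2+O(n/d^2).$$
This is always $O(\tau^2)$, and it is $-(\frac12+o(1))\tau^2$ in Case 1.

By Theorem 2, $Z/\mathbb EZ\to1$ in probability exactly when $\tau\to0$. For $r\ge3$ this is equivalent to $n^{r-2}p^s\to\infty$, because $(j-2)/\binom j2$ is non-increasing for $j\ge3$. This proves (b).

In (c), $p\sim2cn^{-1/3}$, so we are in Case 1 and $\tau^2\to1/(12c^3)$. ∎
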